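\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sw}{Sw}

\title{Trivial central zeros in $p$-adic Lie towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the central zeros that root numbers of Artin twists impose on the
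$L$-function of an abelian variety in the layers of a $p$-adic Lie extension.
For every abelian variety, every prime $p$ and every such extension, the
generating series of these counts is rational. For odd $p$ we show that the
dichotomy between scarcity and abundance, found by D.~Rohrlich for certain
elliptic curves, holds in the division tower of every elliptic curve over every
number field, and we decide which case occurs for semistable curves. In higher
dimension new rates of growth appear, which depend on the dimension modulo $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $F$, and let
$F_\infty/F$ be a Galois extension whose group $G$ is a compact $p$-adic Lie
group. Fix an embedding $G\subseteq\GL_k(\Z_p)$, let $G_n\subseteq G$ be the
kernel of reduction modulo $p^n$, and let $F_n$ be its fixed field. The basic
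example is the \emph{division tower} $F_n=F(A[p^n])$. We have
$$
L(A/F_n,s)=\prod_\tau L(A,\tau,s)^{\dim\tau},
$$
where $\tau$ runs through the irreducible representations of $G/G_n$. The
completed factors are expected to satisfy
$$
\Lambda(A,\tau,s)=W(A,\tau)\,\Lambda(A,\tau^*,2-s).
$$
The root number $W(A,\tau)$ is defined unconditionally, as a product of local
constants. If $\tau$ is self-dual it equals $\pm1$, and the value $-1$ forces a
zero at $s=1$. Let $T_n$ be the set of isomorphism classes of irreducible
self-dual representations of $G/G_n$. Following D.~Rohrlich \cite{r3}, we call
$$
\vt_n=\sum_{\tau\in T_n,\ W(A,\tau)=-1}\dim\tau
$$
the number of \emph{trivial central zeros} in the $n$-th layer. The problem is to
determine how $\vt_n$ grows.

Root numbers in $\PGL_2(\Z_p)$-towers were computed by L.~Howe \cite{lh}.
Rohrlich \cite{r2} treated the division tower of a semistable elliptic curve
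with $p$ odd and $G=\GL_2(\Z_p)$. There $\vt_n$ has order $p^{2n}$ if $[F:\Q]$ is
odd and $p\equiv3\pmod4$, and is $O(p^n)$ otherwise. In \cite{r3} he studied
these two regimes, abundance and scarcity, under hypotheses that place the image
of $G$ modulo $p$ in a Borel subgroup. These results rest on explicit lists of
representations. To our knowledge it has remained open whether the dichotomy
holds for all elliptic curves, and whether $\vt_n$ obeys any law of growth in a
general tower. We answer the second question completely and the first for all
odd $p$.

\begin{thm}\label{th:rat}
For every $A$, every prime $p$ and every tower as above, the series
$\sum_{n\ge0}\vt_nt^n$ is a rational function over $\Q$ whose denominator is a
product of factors $1-p^it^j$ with $i\in\Z$, $j\geq1$. Unless all $\vt_n$ vanish,
$$
\vt_n\sim\gamma_n\,n^{\beta}p^{\delta n}
$$
for a rational number $\delta\geq0$, an integer $\beta\geq0$, and a periodic
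sequence of positive numbers $\gamma_n$.
\end{thm}

For a real place $v$ of $F$ let $c_v\in G$ be a complex conjugation at $v$.

\begin{thm}\label{th:ell}
Let $A$ be an elliptic curve, let $p$ be odd, and let $F_n=F(A[p^n])$.
\begin{enumerate}
\item Either $\vt_n=O(p^n)$, or $\vt_n\sim\gamma_np^{2n}$ for a periodic sequence
of positive rational numbers $\gamma_n$.
\item Let $A$ be semistable and without complex multiplication. Then the second
case occurs if and only if some orbit $O$ of $G$ on
$\mathfrak{sl}_2(\F_p)\setminus\{0\}$ satisfies
\begin{equation}\label{eq:crit}
\sum_{v\ \mathrm{real}}\#\{x\in O:\ c_vxc_v^{-1}=-x\}\equiv2\pmod4.
\end{equation}
\end{enumerate}
\end{thm}

Rohrlich's condition on $[F:\Q]$ and $p$ implies \eqref{eq:crit} for some $O$,
whatever $G$ is, but it is not necessary (Remark \ref{r:ex}). For $g>1$ the
picture is different.

\begin{thm}\label{th:gsp}
Let $A$ be semistable, let $p$ be odd, and let $F_n=F(A[p^n])$. Assume that $G$ is
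the full group $\GSp_{2g}(\Z_p)$ of similitudes of a perfect Weil pairing, and
that the norm of each prime of bad reduction is a unit of odd order modulo $p$.
If $g[F:\Q]$ is even or $p\equiv1\pmod4$, then $\vt_n$ is bounded. Otherwise, as
$n\to\infty$,
$$
\vt_n\asymp
\begin{cases}
p^{2gn}&\text{if }g\equiv1\pmod4,\\
p^{(4g-4)n}&\text{if }g\equiv3\pmod4.
\end{cases}
$$
\end{thm}

If $A$ is semistable over $\Q$, has odd dimension and has geometric endomorphism
ring $\Z$, then by Serre's open image theorem the hypotheses hold for all large
$p\equiv-1\pmod{8N}$, where $N$ is the conductor. For comparison,
$\sum_{\tau\in T_n}\dim\tau$ is at least the number of involutions of $G/G_n$,
which is $\gg p^{g(g+1)n}$.

The conjecture of Birch and Swinnerton-Dyer for Artin twists predicts that every
$\tau\in T_n$ with $W(A,\tau)=-1$ occurs in $A(F_n)\otimes\mathbb C$, so that
$\operatorname{rank}A(F_n)\geq\vt_n$. The corresponding statement for Selmer
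groups is known in many cases (\cite{cfks}, \cite{dd}, \cite{gr}). Our theorems
concern $\vt_n$ itself. They use no conjecture, and we prove nothing new about
ranks.

The proofs have a local part and a group-theoretic part. Starting from formulas of
Rohrlich \cite{r1} and M.~Sabitova \cite{sab}, we show that $W(A,\tau)$ is
determined by the residues, modulo a fixed integer, of finitely many
multiplicities of fixed representations of closed subgroups of $G$ in $\tau$. We
then show that such congruences are definable conditions in $p$-adic analytic
geometry. Describing subgroups and induced characters by definable families is an
idea of du Sautoy \cite{ds}, Hrushovski--Martin--Rideau \cite{hmr} and
Stasinski--Zordan \cite{sz}. For Theorems \ref{th:ell} and \ref{th:gsp} we study
the characters of a normal $p$-subgroup that an involution takes to their duals.
Such characters also play a central role in the work of Mazur and Rubin
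\cite{mr}.

Section \ref{s:loc} contains the local results. The three theorems are proved in
Sections \ref{s:rat}, \ref{s:ell} and \ref{s:gsp}. The counting result behind
Theorem \ref{th:rat} is proved in Appendix \ref{a:count}. Appendix \ref{a:char}
collects the facts on characters that are needed in Sections \ref{s:ell} and
\ref{s:gsp}.

Representations of profinite groups are complex, finite-dimensional and of finite
image. We write $\pair{\rho,\tau}_C$ for the inner product of the restrictions of
two characters to a closed subgroup $C$.

\section{Local case}\label{s:loc}

\subsection{General facts and notation}
Fix a place $v$ of $F$. Let $\Gamma$ be the absolute Galois group of $F_v$ and let
$D=D_v$ be its image in $G$. For a self-dual representation $\tau$ of $D$ put
$$
w_v(\tau)=W(A/F_v,\tau)\cdot\det\tau(-1)^g,
$$
where $\det\tau$ is regarded as a character of $F_v^\times$. By the product
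formula,
\begin{equation}\label{eq:prod}
W(A,\tau)=\prod_vw_v(\tau)
\end{equation}
for every self-dual representation $\tau$ of $G$. If $v$ is infinite, then
$W(A/F_v,\tau)=(-1)^{g\dim\tau}$ (\cite{sab}, \S3), hence
\begin{equation}\label{eq:inf}
w_v(\tau)=(-1)^{g\pair{1,\tau}_D}.
\end{equation}

Let $v$ be finite, of norm $q$, and let $I\subseteq D$ be the inertia subgroup.
Uniformization attaches to $A/F_v$ a representation $\chi:\Gamma\to\GL_r(\Z)$ and
a semisimple representation $\kappa$ of the Weil group, of dimension $2g-2r$. We
twist $\kappa$ by a real power of the norm so that it is symplectic. Then
$$
W(A/F_v,\tau)=W(\kappa\otimes\tau)\det\tau(-1)^r\det\chi(-1)^{\dim\tau}
(-1)^{\pair{\chi,\tau}_\Gamma}
$$
(\cite{sab}, \S2.3, which uses \cite{r1}, Prop.~6).

\begin{lem}\label{l:fin}
A profinite group that is an extension of a procyclic group by a finite group has
only finitely many irreducible self-dual representations.
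\end{lem}

\begin{proof}
Some power $z$ of a lift of a generator is central. It acts as $\pm1$ in each such
representation, and $z^2$ topologically generates an open subgroup.
\end{proof}

The same argument shows that an irreducible self-dual representation of the Weil
group has finite image. Thus $\kappa=\mu\oplus\mu^*\oplus\la$, where $\la$ is a
symplectic representation of $\Gamma$. Since $W(V\oplus V^*)=\det V(-1)$, we get
\begin{equation}\label{eq:fin}
w_v(\tau)=\alpha_v^{\dim\tau}(-1)^{\pair{\chi,\tau}_\Gamma}u(\tau),\qquad
u(\tau)=W(\la\otimes\tau)\det\tau(-1)^{\frac12\dim\la},
\end{equation}
with $\alpha_v=\det(\mu\oplus\chi)(-1)$. In \eqref{eq:fin} we may replace $\chi$
by its largest subrepresentation that factors through $D$. The function $u$ takes
values $\pm1$, is multiplicative in direct sums, and satisfies
$u(\rho\oplus\rho^*)=1$ for all $\rho$.

If $A$ is semistable at $v$, then $\kappa$ and $\chi$ are unramified. We can then
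take $\la=0$, and
\begin{equation}\label{eq:ss}
w_v(\tau)=(-1)^{\pair{\chi,\tau}_\Gamma}.
\end{equation}
In particular, only the infinite places and the places of bad reduction
contribute to \eqref{eq:prod}. We denote this finite set of places by $S$.

\subsection{Case of a single multiplicity}

\begin{prop}\label{p:one}
Assume that $v$ is infinite, or $v\mid p$, or $p=2$, or $I$ is finite, or $\la=0$.
Then there are a sign $\alpha_v$ and a self-dual representation $\rho_v$ of $D$
such that
$$
w_v(\tau)=\alpha_v^{\dim\tau}(-1)^{\pair{\rho_v,\tau}_D}
$$
for all self-dual representations $\tau$ of $D$.
\end{prop}

\begin{proof}
By \eqref{eq:inf} and \eqref{eq:fin} it is enough to show, for finite $v$, that
$u(\rho)=1$ for all but finitely many irreducible self-dual representations
$\rho$ of $D$. This is clear if $\la=0$, and follows from Lemma \ref{l:fin} if $I$
is finite.

Let $v\mid p$. If the slope of $\rho$ is larger than twice every slope of $\la$,
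then $\epsilon(\la\otimes\rho)=\epsilon(\rho)^{\dim\la}\det\la(y)$ for some
$y\in F_v^\times$ (\cite{dh}, Thm.~4.6). As $\det\la=1$ and
$W(\rho)^2=\det\rho(-1)$, this gives $u(\rho)=1$. The remaining $\rho$ are trivial
on a fixed ramification subgroup $D^t$ in the upper numbering. By Sen's theorem
\cite{sen}, applied over the completed maximal unramified extension of $F_v$, the
group $D^t$ is open in $I$. So Lemma \ref{l:fin} applies to $D/D^t$.

Let $p=2$ and $v\nmid2$. The pro-$2$ group $Q=I\cap G_1$ is open in $I$, normal in
$D$, and embeds in the tame quotient of $I$. The characters of $Q$ occurring in
$\rho$ therefore form one orbit under $\psi\mapsto\psi^q$. If they have order
$2^j\geq4$, self-duality gives $q^i\equiv-1\pmod{2^j}$ for some $i$. Then $i$ is
odd and $2^j\mid q+1$. Hence all $\rho$ are trivial on a fixed open subgroup of
$Q$, and Lemma \ref{l:fin} applies again.
\end{proof}

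\subsection{General case}

\begin{prop}\label{p:loc}
For every $v$ there are an integer $N\geq1$, closed subgroups
$C_1,\dots,C_h$ of $D$, and representations $\rho_j$ of $C_j$ such that, for
self-dual $\tau$, the sign $w_v(\tau)$ depends only on the integers
$\pair{\rho_j,\tau}_{C_j}$ modulo $N$.
\end{prop}

\begin{proof}
Since $\dim\tau=\pair{1,\tau}_{\{1\}}$, by Proposition \ref{p:one} and
\eqref{eq:fin} it remains to treat $u(\tau)$ for odd $p$ and finite $v\nmid p$.
The prosolvable group $D$ has a Hall $p'$-subgroup $C$, which is finite. Put
$V=\la\otimes\tau$, and let $\Gamma_0\subseteq\Gamma$ be the inertia group. Let
$\mathbf m(\tau)\in\Z^h$ consist of $\dim V^{\Gamma}$, $\dim V^{\Gamma_0}$, and
the multiplicities in $\tau$ of the irreducible representations of $C$. Each
coordinate has the form $\pair{\rho_j,\tau}_{C_j}$ with $C_j=D$, $I$ or $C$.

For an additive character of conductor $0$ and the standard measure, Deligne's
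modified constant is
\begin{align*}
\epsilon_0(V)&=\epsilon(V)\det(-\mathrm{Frob}\mid V^{\Gamma_0})\\
&=W(V)\,(-1)^{\dim V^\Gamma}q^{(\Sw V+\dim V-\dim V^{\Gamma_0})/2}.
\end{align*}
It is a unit at a prime $\mathfrak P$ of $\overline\Q$ over $p$, and its residue
depends only on the semisimplified reduction of $V$ modulo $\mathfrak P$
(\cite{del}, Thm.~6.5). The restriction of $\tau$ to $C$ determines its Brauer
character, and therefore this reduction, the Swan conductor $\Sw V$, and the
quadratic character $\det\tau$. Since $p$ is odd, $\mathbf m(\tau)$ determines
$u(\tau)$.

Thus $u$ defines a homomorphism $M\to\{\pm1\}$ on the subgroup $M\subseteq\Z^h$
generated by the vectors $\mathbf m(\tau)$. Choose $N$ with
$M\cap N\Z^h\subseteq2M$.
\end{proof}

\section{Proof of Theorem \ref{th:rat}}\label{s:rat}

The following proposition is proved in Appendix \ref{a:count}.

\begin{prop}\label{p:count}
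Let $\rho_1,\dots,\rho_h$ be representations of closed subgroups $C_1,\dots,C_h$
of $G$, and let $\Sigma\subseteq(\Z/N)^h$. Let $b_n$ be the sum of $\dim\tau$ over
all $\tau\in T_n$ for which $(\pair{\rho_j,\tau}_{C_j})_j$ lies in $\Sigma$ modulo
$N$. Then $\sum b_nt^n$ is a rational function over $\Q$ whose denominator is a
product of factors $1-p^it^j$ with $j\geq1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:rat}]
By \eqref{eq:prod} and Proposition \ref{p:loc}, applied to the places in $S$, the
sequence $\vt_n$ is of the form $b_n$. This proves the first assertion.

It follows that there is an integer $m$ such that, for large $n$ in each residue
class modulo $m$, the number $\vt_n$ is a finite sum of terms
$\gamma n^\beta p^{\delta n}$ with $\delta\in\frac1m\Z$. The coefficient $\gamma$
is rational when $\delta$ is an integer. The sequence $\vt_n$ is nondecreasing. If
it is not zero, then on each class the dominant term has $\gamma>0$ and
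$\delta\geq0$. The inequalities $\vt_n\le\vt_{n+1}\le\dots\le\vt_{n+m}$ show that
its exponents $\beta$ and $\delta$ do not depend on the class.
\end{proof}

\section{Proof of Theorem \ref{th:ell}}\label{s:ell}

Here $p$ is odd and $G\subseteq\GL_2(\Z_p)$. An irreducible self-dual
representation is trivial on the scalars in $G_1$, since they form a central
pro-$p$ group. If $A$ has complex multiplication, then $G$ has dimension $2$ and
contains an open group of scalars, so $\vt_n=O(p^n)$. From now on $A$ has no
complex multiplication, so that $G$ is open (\cite{ser}, Ch.~IV).

\begin{lem}\label{l:types}
Proposition \ref{p:one} applies to every $v\in S$, and one of the following holds:
\begin{enumerate}
\item[(a)] $D_v$ has a finite normal subgroup $C_v$ with pro-$p$ quotient;
\item[(b)] the Lie algebra of $D_v$ and the scalars span a space containing a
Borel subalgebra;
\item[(c)] the Lie algebra of $D_v$ is a nonsplit Cartan subalgebra.
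\end{enumerate}
Places of potentially multiplicative reduction are of type {\rm(b)}.
\end{lem}

\begin{proof}
We use the description of these Lie algebras in \cite{ser}, Appendix to Ch.~IV.
Infinite places are of type (a). At a potentially multiplicative place $\la=0$,
and the Lie algebra consists of all endomorphisms with image in a fixed line. At a
potentially good place $v\nmid p$ the group $I$ is finite, which gives (a). At a
potentially good place $v\mid p$ the Lie algebra is $\mathfrak{gl}_2$, a Borel
subalgebra, or a Cartan subalgebra. In the split Cartan case inertia acts through
a finite group on exactly one of the two eigenlines. So $D_v$ preserves both lines
and is abelian, which gives (a).
\end{proof}

By Lemma \ref{l:par}, for self-dual $\tau$ we obtain
\begin{equation}\label{eq:ell}
W(A,\tau)=\alpha^{\dim\tau}\prod_{\text{(a)}}(-1)^{\pair{\rho_v,\tau}_{C_v}}
\prod_{\text{(b), (c)}}(-1)^{\pair{\rho_v,\tau}_{D_v}},\qquad\alpha=\pm1.
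\end{equation}

For $v$ of type (c) choose a nonzero $Y_v\in\mathfrak{sl}_2(\Z_p)$ in the Lie
algebra of $D_v$. Call a matrix \emph{primitive} if it is nonzero modulo $p$. A
nonzero nilpotent matrix $X$ over $\Q_p$ commutes with no nonscalar matrix of
finite order, and satisfies $\tr(XY_v)\ne0$. By compactness we can fix $a\geq2$
such that $P=1+p^aM_2(\Z_p)$ lies in $G$ and the following holds:
\begin{itemize}
\item[$(*)$] a primitive $x\in\mathfrak{sl}_2(\Z/p^a)$ with $\det x=0$ commutes
with no nonscalar element of any $C_v$, and has $\tr(xY_v)\ne0$ for all $v$ of
type (c).
\end{itemize}

Let $n$ be large and $\tau\in T_n\setminus T_{n-1}$. By the orbit method
\eqref{eq:kir}, each irreducible constituent $\theta$ of $\tau|_P$ corresponds to
the $P$-orbit of a character $Y\mapsto e^{2\pi i\tr(XY)/p^n}$ of $p^aM_2(\Z_p)$,
with $X\in\mathfrak{sl}_2(\Z/p^{n-a})$ primitive. This orbit is determined by
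$$
x=X\bmod p^a\qquad\text{and}\qquad\Delta=\det X.
$$
Indeed, $X$ has a cyclic vector $w$. If $X'$ has the same $x$ and $\Delta$, then
the matrix taking the basis $w,Xw$ to $w,X'w$ is congruent to $1$ modulo $p^a$ and
conjugates $X$ to $X'$.

We write $\theta=\theta(x,\Delta)$. As $\det$ is a submersion at primitive
matrices, for each $x$ there are $p^{n-2a}$ values of $\Delta$, each orbit has
$p^{2(n-2a)}$ elements, and $\theta(1)=p^{n-2a}$. The dual of $\theta$ is
$\theta(-x,\Delta)$, and the stabilizer of $\theta$ in $G$ is the stabilizer $G_x$
of $x$. The element $\Delta$ and the orbit $Gx$ depend only on $\tau$. In
particular, $T_n\setminus T_{n-1}$ has $O(p^n)$ elements, each of dimension
$\asymp p^n$, and
\begin{equation}\label{eq:up}
\vt_n=O(p^{2n}).
\end{equation}

The group $G_x/P\subseteq(\Z/p^a)[x]^\times$ is abelian, so $G_x$ has a normal
Sylow pro-$p$ subgroup $P_x$. Let $Z$ be the group of scalars of finite order in
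$G$. If $p\mid\det x$, then every element of $G_x$ of order prime to $p$ is scalar
modulo $p$, hence scalar. In this case $G_x=Z\times P_x$.

\begin{lem}\label{l:exist}
Assume that $-x\in Gx$, and let $\theta=\theta(x,\Delta)$. Then some
$\tau\in T_n$ contains $\theta$ with odd multiplicity. If $p\mid\det x$, we can
moreover prescribe the action of $Z$ on $\tau$ to be any character $\omega$ with
$\omega^2=1$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of irreducible characters of $P_x$ over $\theta$. The
character group of the abelian $p$-group $P_x/P$ acts transitively on $\Lambda$ by
multiplication, so $|\Lambda|$ is odd. The $p'$-group $G_x/P_x$ acts on $\Lambda$
and commutes with this action. It therefore acts through a $p$-group, that is,
trivially. Hence each $\phi\in\Lambda$ has a unique extension $\tilde\phi$ to
$G_x$ whose determinant has $p$-power order (\cite{is}, Cor.~8.16).

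Choose $y\in G$ with $yxy^{-1}=-x$. The involution $\phi\mapsto{}^y\bar\phi$ of
$\Lambda$ has a fixed point $\phi$, and by uniqueness $y$ takes $\tilde\phi$ to its
dual. So $\Ind_{G_x}^G\tilde\phi$ is self-dual. It is irreducible by Clifford
theory, and it contains $\theta$ with multiplicity $\phi(1)/\theta(1)$, a power of
$p$. If $G_x=Z\times P_x$, use $\omega\boxtimes\phi$ in place of $\tilde\phi$.
\end{proof}

Suppose that $\pair{\rho_v,\tau}_{D_v}\ne0$. Then $\tau$ has a nonzero vector fixed
by $\ker\rho_v$. By the last paragraph of Appendix \ref{a:char}, there is a
constant $b\geq a$, independent of $\tau$ and $v\in S$, such that some conjugate
$X'$ of $X$ satisfies
$$
\tr(X'Y)\equiv0\pmod{p^{n-b}}
$$
for all integral $Y$ in the span of the scalars and the Lie algebra of $D_v$. For
$v$ of type (b), the matrix $X'$ is then strictly triangular modulo $p^{n-b}$ in a
suitable basis, so $p^{n-b}\mid\Delta$. For $v$ of type (c), condition $(*)$ gives
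$\det x\neq0$.

Call $\tau$ \emph{exceptional} if $p^{n-b}\mid\Delta$. There are $O(1)$ exceptional
$\tau$ in $T_n\setminus T_{n-1}$, so their total contribution to $\vt_n$ is
$O(p^n)$.

\begin{proof}[Proof of Theorem \ref{th:ell}(1)]
Suppose that $\vt_n$ is not $O(p^n)$. Then for infinitely many $n$ there is a
nonexceptional $\tau\in T_n\setminus T_{n-1}$ with $W(A,\tau)=-1$. We show that
for these $n$ there are $\gg p^n$ elements of $T_n\setminus T_{n-1}$ with root
number $-1$. In view of \eqref{eq:up} this forces $\delta=2$ and $\beta=0$ in
Theorem \ref{th:rat}, and the proof of that theorem shows that $\gamma_n\in\Q$.

First let $\det x\ne0$. For $s\in\Z_p^\times$ let $\sigma_s$ be the automorphism of
$\Q^{\mathrm{ab}}$ that raises $p$-power roots of unity to the power $s$ and fixes
those of order prime to $p$. For $s$ in a fixed open subgroup, $\sigma_s$ fixes the
characters of all $\rho_v$, so $W(A,\sigma_s\tau)=-1$ by \eqref{eq:ell}. The
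invariant of $\sigma_s\tau$ is $s^2\Delta$. It takes $\gg p^n$ values, because
$p^a\nmid\Delta$.

Now let $\det x=0$, and let $\omega$ be the character of $Z$ on $\tau$. For each of
the $p^{n-2a}-O(1)$ nonexceptional values $\Delta'$ that go with $x$, Lemma
\ref{l:exist} gives $\tau'\in T_n$ over $\theta(x,\Delta')$ on which $Z$ acts by
$\omega$. The factors of types (b) and (c) in \eqref{eq:ell} are trivial for both
$\tau$ and $\tau'$. Both are induced from irreducible representations of
$Z\times P_x$, so $\dim\tau'=p^j\dim\tau$ for some $j\in\Z$. By $(*)$ their
characters vanish at the nonscalar elements of $C_v$, and the scalars of $C_v$ lie
in $Z$. Hence $\pair{\rho_v,\tau'}_{C_v}=p^j\pair{\rho_v,\tau}_{C_v}$, and
$W(A,\tau')=W(A,\tau)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ell}(2)]
For a $G$-orbit $O$ of primitive traceless matrices modulo $p^a$ or modulo $p$, let
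$m_v(O)$ be the number of pairs $\{x,-x\}\subseteq O$ with $c_vxc_v^{-1}=-x$. Put
$m(O)=\sum_{v\ \mathrm{real}}m_v(O)$. All bad places are of type (b). So for
nonexceptional $\tau$, formulas \eqref{eq:inf}, \eqref{eq:ss} and Lemma
\ref{l:inv} give
$$
W(A,\tau)=(-1)^{e\,m(Gx)},
$$
where $e$ is the multiplicity of $\theta$ in $\tau$. By Lemma \ref{l:exist}, the
second case of part (1) occurs if and only if $m(O)$ is odd for some orbit $O$
modulo $p^a$. It remains to replace $p^a$ by $p$.

The $(-1)$-eigenspace of $c_v$ in $\mathfrak{sl}_2(\Z_p)$ has rank $2$. So the sum
of $m(O)$ over the orbits $O$ lying over an orbit $\bar O$ modulo $p$ is
$p^{2(a-1)}m(\bar O)$. If $m(\bar O)$ is odd, then some $m(O)$ is odd.

Conversely, let $m(O)$ be odd, and choose $v$ with $m_v(O)$ odd. We work in the
image $\bar G$ of $G$ in $\PGL_2(\Z_p)$. A Sylow $2$-subgroup $R$ of the
centralizer of $c_v$ fixes one of the pairs $\{\pm x\}$ counted by $m_v(O)$. Let
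$\bar x=x\bmod p$, let $R'\supseteq R$ be a Sylow $2$-subgroup of the stabilizer of
$\{\pm\bar x\}$, and put $R''=R'\cap\bar G_{\bar x}$. This is a Sylow $2$-subgroup
of $\bar G_{\bar x}$, and we claim that it fixes $x$.

If $R''\neq1$, it contains an involution $z$ that is central in $R'$. Then $z\in R$
by maximality of $R$, so $z$ fixes $x$. The fixed module of $z$ in
$\mathfrak{sl}_2(\Z/p^a)$ is free of rank one, hence spanned by $x$. The group
$R''$ acts on it by a character of $2$-power order which is trivial modulo $p$, and
so is trivial. This proves the claim.

Thus the fibers of $O\to G\bar x$ have odd cardinality. For each real $v$, the
involution $x\mapsto-c_vxc_v^{-1}$ of $O$ therefore has an odd number of fixed
points in each fiber that it preserves. Hence $m(G\bar x)\equiv m(O)\pmod2$.
\end{proof}

\begin{rem}\label{r:ex}\rm
Let $r_1$ be the number of real places of $F$. Summed over the orbits of matrices of
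determinant $1$, the left side of \eqref{eq:crit} equals $r_1(p-1)$. So
\eqref{eq:crit} holds for some $O$ whenever $[F:\Q]$ is odd and $p\equiv3\pmod4$.
If $G$ surjects onto $\GL_2(\F_p)$, every orbit gives $r_1(p-1)$ or $2r_1(p-1)$,
and we recover the criterion of \cite{r2}.

On the other hand, let $A$ be semistable over $\Q$ with image $\GL_2(\Z_p)$, where
$p\equiv3\pmod4$. Let $F\subseteq\Q(A[p])$ be the fixed field of the monomial
matrices. Its degree $p(p+1)/2$ is even. Its real places correspond to the
unordered pairs of distinct lines in $A[p]$ that are stable under complex
conjugation, and in $(p-1)/2$ of these pairs the lines are exchanged. So
$O=\{\pm\diag(1,-1)\}$ satisfies \eqref{eq:crit} over $F$.
\end{rem}

\section{Proof of Theorem \ref{th:gsp}}\label{s:gsp}

Here $G=\GSp_{2g}(\Z_p)$, and the similitude character is the cyclotomic character.
Every $c_v$ is conjugate to $c=\diag(1_g,-1_g)$. The representations of $G/G_2$
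contribute $O(1)$ to $\vt_n$, so we consider only those $\tau\in T_n$ that are
nontrivial on $P=G_2$. They have even dimension by Lemma \ref{l:inv}.

\begin{lem}\label{l:det}
For such $\tau$ we have $W(A,\tau)=\det\tau(c)^{g[F:\Q]}$. If $p\equiv1\pmod4$, then
$\det\tau(c)=1$.
\end{lem}

\begin{proof}
The group $\Sp_{2g}(\Z_p)$ is generated by pro-$p$ subgroups. So $\det\tau$ is
trivial or equals the Legendre symbol of the similitude. This gives the second
assertion.

Let $v$ be a bad place, of norm $q$. Since $q$ has odd order modulo $p$, it is a
square modulo $p$, and $\det\tau$ is trivial on $D_v$. Moreover, $I$ is a procyclic
pro-$p$ group and no power of $q$ is $-1$ modulo $p$. So every irreducible
self-dual representation of $D_v$ is unramified, and hence is $1$ or the unramified
quadratic character $\eta$. Write
$\tau|_{D_v}=1^{\oplus i}\oplus\eta^{\oplus j}\oplus\rho\oplus\rho^*$. The
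determinant shows that $j$ is even, and then the dimension shows that $i$ is even.
Thus $w_v(\tau)=1$ by \eqref{eq:ss}. Now use \eqref{eq:inf}.
\end{proof}

This proves the first assertion of the theorem. From now on $g[F:\Q]$ is odd and
$p\equiv3\pmod4$. Put $l=1$ if $g\equiv1\pmod4$ and $l=2$ if $g\equiv3\pmod4$. For
$j\leq l$ define $d_j$ by
$$
2d_j=\dim\Sp_{2g}-\dim(\GL_j\times\Sp_{2g-2j}),
$$
so that $d_1=2g-1$ and $d_2=4g-5$. The theorem is the conjunction of the next two
lemmas.

\begin{lem}
$\vt_n\ll p^{(d_l+1)n}$.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the ring of integers of the unramified quadratic extension of
$\Q_p$, and let $\zeta$ generate the $2$-power roots of unity in $\mathcal O$. Then
$\zeta$ has norm $-1$ and order at least $8$. Write
$\Z_p^g=\Z_p\oplus\mathcal O^{(g-1)/2}$, and let $\zeta_i$ act by $\zeta$ on the
$i$-th copy of $\mathcal O$ and trivially on the other summands. Let $\pi$ be a
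permutation of the copies of $\mathcal O$ with $\pi^2=1$ which fixes exactly $l-1$
of them. Embed $\GL_g$ in $G$ by $y\mapsto\diag(y,{}^ty^{-1})$. The elements
$\zeta_i$, $\pi$ and $c$ generate a finite $2$-group $R$ in which $c$ is central.

Let $\varepsilon:R\to\{\pm1\}$ be a character with $\varepsilon(c)=-1$, and let
$M_\varepsilon$ be the $\varepsilon$-eigenlattice in $\mathfrak{sp}_{2g}(\Z_p)$. Its
elements are matrices
$\left(\begin{smallmatrix}0&B\\B'&0\end{smallmatrix}\right)$ with $B$ and $B'$
symmetric. On an off-diagonal block of $B$ or $B'$ that involves the $i$-th copy of
$\mathcal O$, the element $\zeta_i$ has no eigenvalue $\pm1$. On the $i$-th diagonal
block its only such eigenvalue is $-1$, attained on the multiples of the norm form,
respectively of its inverse. On the other blocks it acts trivially.

Suppose $M_\varepsilon\ne0$. If all $\varepsilon(\zeta_i)=1$, then $M_\varepsilon$
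is supported on the summand $\Z_p$. Otherwise it is supported on a single copy of
$\mathcal O$, which must be fixed by $\pi$. In both cases there is an invertible
symmetric matrix $Q$ of size $j\leq l$ such that $M_\varepsilon$ consists of the
matrices
$$
X(x,y)=\begin{pmatrix}0&xQ^{-1}\\ yQ&0\end{pmatrix}\oplus0_{2g-2j},
\qquad x,y\in\Z_p.
$$
For $xy\ne0$ the centralizer of $X(x,y)$ in $\Sp_{2g}$ is a form of
$\GL_j\times\Sp_{2g-2j}$. So $\operatorname{ad}X$ has rank at most $2d_j\le2d_l$
for all $X\in M_\varepsilon$.

Now let $W(A,\tau)=-1$. By Lemmas \ref{l:det} and \ref{l:inv}, the restriction
$\tau|_P$ contains an odd number of pairs $\{\theta,\bar\theta\}$ with
${}^c\theta=\bar\theta$. The group $R$ fixes one of these pairs, and acts on it
through a character $\varepsilon$ as above. Let $\Omega$ be the coadjoint orbit of
$\theta$. The action of $R$ twisted by $\varepsilon$ preserves $\Omega$, and
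$|\Omega|$ is odd, so there is a fixed point $\xi$. It is trivial on the scalars.
The trace form, which is perfect on $\mathfrak{sp}_{2g}(\Z_p)$, identifies $\xi$
with an element of $M_\varepsilon\otimes\Q_p/\Z_p$, of order $p^i$ with $i\le n$.

There are at most $p^{2i}$ such elements of order $p^i$. The matrices
$\diag(t1_g,1_g)\in P$ act on them by $(x,y)\mapsto(tx,t^{-1}y)$, so they lie in
$O(p^i)$ orbits of $P$. Write $\xi=p^{-i}X$ and $\mathfrak p=\log P$. The
stabilizer of $\xi$ contains $\exp Y$ for all
$Y\in(\mathfrak p\cap\ker\operatorname{ad}X)+p^i\mathfrak p$. Hence
$\theta(1)^2=|\Omega|\leq p^{2d_li}$. The dimensions of the irreducible
representations of $G$ over $\theta$ add up to at most $[G:P]\theta(1)$. Summing
over $\varepsilon$ and $i$ proves the lemma.
\end{proof}

\begin{lem}
$\vt_n\gg p^{(d_l+1)n}$ for large $n$.
\end{lem}

\begin{proof}
By monotonicity we can assume that $n=2m\geq4$. Let $V_+$ and $V_-$ be isotropic
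summands of $\Z_p^{2g}$ of rank $l$ in perfect duality, and let $L\subseteq G$ be
the subgroup preserving both. Let $X$ act as $\pm1$ on $V_\pm$ and as $0$ on their
orthogonal complement. For a character $\psi$ of $\Z_p^\times$ of $p$-power order
and conductor $p^n$, the characters
$$
\xi:1+p^mY\mapsto\psi(1+p^m\tr(XY)),\qquad
y\mapsto\psi\Big(\frac{\det(y|V_+)}{\det(y|V_-)}\Big)
$$
of $G_m$ and of $L$ agree on $L\cap G_m$. The stabilizer of $\xi$ in $G$ is $LG_m$.
So the two characters define a character of $LG_m$, and the induced representation
$\tau_\psi$ of $G/G_n$ is irreducible, of dimension $\asymp p^{d_ln}$. An element
of $G$ exchanging $V_+$ and $V_-$ shows that $\tau_\psi$ is self-dual. By Clifford
theory $\tau_\psi$ determines $\psi$ up to inversion, so we have $\gg p^n$
representations. It remains to show that $\det\tau_\psi(c)=-1$.

We apply Lemma \ref{l:inv} to $G_m$, with $e=1$. The conjugates of $\xi$ correspond
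to the pairs $(V_+,V_-)$ over $\Z/p^m$, and we must show that the number of those
with $cV_+=V_-$ is $2$ modulo $4$. The fibers of reduction modulo $p$ are orbits of
$G_1$ and have odd cardinality. As the pairs come in couples $(V_+,V_-)$,
$(V_-,V_+)$, it is enough to count over $\F_p$.

There a pair with $cV_+=V_-$ amounts to subspaces $U_1$, $U_2$ of dimension $l$ in
the two eigenspaces of $c$, in perfect duality, together with an isomorphism
$\phi:U_1\to U_2$ whose graph $V_+$ is isotropic. The last condition says that the
form $\pair{x,\phi y}$ on $U_1$ is symmetric. The number of pairs is therefore
$$
\binom{g}{l}_{\!p}\,p^{l(g-l)}s_l,
$$
where $s_1=p-1$ and $s_2=p^2(p-1)$ count the invertible symmetric matrices. The
Gaussian binomial coefficient is congruent modulo $2$ to $\binom gl$, which is odd
by the choice of $l$. Finally, $s_l\equiv2\pmod4$.
\end{proof}

\appendix

\section{}\label{a:count}

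In this appendix $p$ is any prime. \emph{Definable} means first-order definable,
with parameters, in the valued field $\Q_p$ equipped with all restricted analytic
functions \cite{dvd}. Variables may also range over the value group $\Z$. The
\emph{constructible} functions on a definable set form the $\Q$-algebra generated by
the functions $f$ and $p^f$, where $f$ is definable with values in $\Z$. We use the
following results.

\begin{enumerate}
\item[(i)] A definable subset of $\Z^h$ is a Presburger set \cite{cl1}, and hence a
finite union of images of affine maps $\N^r\to\Z^h$.
\item[(ii)] If $f(y,x)$ is constructible and integrable over $x\in\Z_p^d$ for all
$y$, then $\int f(y,x)\,dx$ is constructible \cite{cl2}.
\item[(iii)] If a family of equivalence relations on definable sets depends
definably on $n\in\N$, and the $n$-th relation has $b_n<\infty$ classes, then
$\sum b_nt^n$ is rational over $\Q$, with denominator a product of factors
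$1-p^it^j$, $j\geq1$ (R.~Cluckers, \cite{hmr}, Thm.~A.2).
\item[(iv)] Put $U_j=1+p^jM_k(\Z_p)$ and $U=U_2$. Every closed subgroup of $U$ has
the form $\{h_1^{z_1}\cdots h_d^{z_d}:z_i\in\Z_p\}$ with $d=k^2$, since it is a
$p$-valued group of rank at most $k^2$ (\cite{laz}, III.2.2).
\end{enumerate}

\begin{lem}\label{l:mod}
If a constructible function $f$ takes integer values, then each congruence
$f\equiv i\pmod N$ is a definable condition.
\end{lem}

\begin{proof}
The function $f$ is an exponential polynomial in finitely many definable
$\Z$-valued functions. By (i) it is enough to treat an integer-valued exponential
polynomial $f$ on $\N^r$. Its translates span a finite-dimensional $\Q$-space. The
integer-valued functions in this space form a finitely generated group $M$, stable
under the $r$ shifts. Each shift acts on the finite set $M/NM$, so its powers are
eventually periodic there. Hence $f\bmod N$ is eventually periodic in each variable,
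uniformly in the others. Its level sets are therefore Presburger sets.
\end{proof}

\begin{lem}\label{l:fam}
There is a definable family containing all closed subgroups of $G$. For $H$ open in
$C$, the index $[C:H]$ has the form $ep^f$, where $e$ and $f$ are definable functions
of the parameters and $e$ takes finitely many rational values. There is also a
definable family containing all pairs $(H,\psi)$, where $\psi$ is a linear character
of finite order of a closed subgroup $H$.
\end{lem}

\begin{proof}
The map $(h,z)\mapsto h^z$ is analytic on $U\times\Z_p$. Consider all unions of
$[\GL_k(\Z_p):U]$ translates of a set as in (iv), and keep those that are subgroups.
This is a definable family of all closed subgroups of $\GL_k(\Z_p)$. In particular
$G$ is definable, and so is the condition $H\subseteq G$.

For $j\ge2$ the $\F_p$-dimension of $(H\cap U_j)U_{j+1}/U_{j+1}$ is nondecreasing in
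$j$ and at most $k^2$. Let $j_i(H)$ be the least $j$ for which it is at least $i$.
This is definable, and
$$
[C\cap U:H\cap U]=p^f,\qquad f=\sum_{i\le\dim C}(j_i(H)-j_i(C)).
$$
The indices $[C:C\cap U]$ and $[H:H\cap U]$ are bounded, hence definable.

The values of $\psi$ lie in a fixed group of roots of unity, which we identify with
$\Z/m\times\Q_p/\Z_p$. After the last coordinate is multiplied by a suitable
$\varpi\in\Q_p^\times$, the preimage of the graph of $\psi$ in
$G\times\Z/m\times\Q_p$ becomes a closed subgroup of $G\times\Z/m\times\Z_p$. Apply
the first assertion to this group, take $\varpi$ as an additional parameter, and
keep the parameters that give graphs.
\end{proof}

\begin{lem}\label{l:bound}
There is a constant $B$ such that every irreducible character of $G/G_n$, for every
$n$, has the form
\begin{equation}\label{eq:datum}
\tau=\Ind_H^G\phi,\qquad\phi=\sum_{i=1}^B\varepsilon_i\Ind_{H_i}^H\psi_i,
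\end{equation}
where $G_n\subseteq H_i\subseteq H$, $[H:H_i]\le B$, $\varepsilon_i\in\{0,\pm1\}$,
the $\psi_i$ are linear characters of $H_i/G_n$, and $\phi$ is an irreducible
character.
\end{lem}

\begin{proof}
Write $\tau=\Ind_H^G\phi$ with $\phi$ primitive. Then every abelian normal subgroup
of $\phi(H)$ is scalar. Let $E=\phi(H\cap U)$. It is a normal $p$-subgroup of bounded
index, and it has $k^2$ generators by (iv). Its center $Z(E)$ is scalar.

If $E$ had nilpotency class $s\geq3$, the $(s-1)$-st term of its lower central
series would be abelian and not central. So $E/Z(E)$ is abelian. If its exponent were
$p^s$ with $s\geq2$, the preimage of $(E/Z(E))^{p^{s-1}}$ would be abelian and not
central. Thus $|E/Z(E)|\le p^{k^2}$, and the projective image of $\phi$ has bounded
order.

By Brauer's theorem the trivial character of the projective image is an integral
combination of characters induced from linear characters of nilpotent subgroups.
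Only finitely many groups occur, so the combination has bounded size. Multiply it by
$\phi$. The preimages in $\phi(H)$ of nilpotent subgroups are nilpotent, so their
irreducible characters are monomial. Since $\phi(1)$ is bounded, we obtain
\eqref{eq:datum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:count}]
By Brauer's theorem and Frobenius reciprocity we can assume that the $\rho_j$ are
linear. By Lemma \ref{l:fam}, the data $(n,H,H_i,\psi_i,\varepsilon_i)$ of Lemma
\ref{l:bound}, without the irreducibility conditions, form a definable family.

Take two data and $x\in G$, and put $J=H\cap xH'x^{-1}$. By Mackey's formula,
$$
\pair{\phi,{}^x\phi'}_J=\sum_{i,j}\varepsilon_i\varepsilon_j'\,n_{ij},
$$
where $n_{ij}$ is the number of $J$-orbits on $H/H_i\times xH'/H_j'$ on whose
stabilizers the corresponding conjugates of $\psi_i$ and $\psi_j'$ agree. This set has
at most $B^2$ elements, so each value of $n_{ij}$ is a first-order condition. Hence
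$\pair{\phi,{}^x\phi'}_J$ is a definable function with finitely many values, and so is
$\phi(1)$.

It follows that the following conditions are definable.
\begin{itemize}
\item $\phi$ is irreducible: $\pair{\phi,\phi}_H=1$ and $\phi(1)>0$.
\item In addition $\tau$ is irreducible: $\pair{\phi,{}^x\phi}_J=0$ for all
$x\notin H$.
\item Two such $\tau$ and $\tau'$ are equal: $\pair{\phi,{}^x\phi'}_J\neq0$ for some
$x$.
\end{itemize}
Replacing each $\psi_i$ by its inverse, we see that self-duality is definable as well.

Next let $\rho$ be one of the $\rho_j$, a character of $C$. The multiplicity
$\pair{\rho,\Ind_{H_i}^G\psi_i}_C$ is the number of double cosets $CxH_i$ in the
definable set $\mathcal X$ of all $x$ with $\rho={}^x\psi_i$ on $C\cap xH_ix^{-1}$. So
it equals
$$
\int_{\mathcal X}\frac{[G:H_i]}{[C:C\cap xH_ix^{-1}]}\,dx,
$$
where $G$ has volume $1$. The group $G$ is a finite disjoint union of exponential
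charts $\Z_p^d$, on which $dx$ is a rational multiple of the additive measure. By
Lemma \ref{l:fam} and (ii), the integral is a constructible function of the datum.
Therefore $\pair{\rho,\tau}_C$ is constructible, and by Lemma \ref{l:mod} the
condition given by $\Sigma$ is definable.

Finally, by Lemma \ref{l:fam} we can write $\dim\tau=[G:H]\phi(1)=ep^f$ with $e$ and
$f$ definable and $e$ a bounded integer prime to $p$. Consider the triples formed by a
datum of level $n$ satisfying all our conditions, an element $i\in\{1,\dots,e\}$, and
an element $z\in\Z_p$. Call two triples equivalent if they have the same $\tau$, the
same $i$, and the same $z$ modulo $p^f$. By Lemma \ref{l:bound} there are exactly
$b_n$ classes, and (iii) completes the proof.
\end{proof}

\section{}\label{a:char}

In this appendix $p$ is odd, so that no nontrivial irreducible representation of a
pro-$p$ group is self-dual.

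\begin{lem}\label{l:par}
Let $C$ be a closed normal subgroup of a profinite group $D$ with $D/C$ pro-$p$. If
$\rho$ and $\tau$ are self-dual representations of $D$, then
$\pair{\rho,\tau}_D\equiv\pair{\rho,\tau}_C\pmod2$.
\end{lem}

\begin{proof}
The representation $(\rho\otimes\tau)^C$ of $D/C$ is self-dual, so its nontrivial
constituents come in dual pairs.
\end{proof}

\begin{lem}\label{l:inv}
Let $P$ be an open normal pro-$p$ subgroup of $G$, let $c\in G$ be an involution, and
let $\tau$ be an irreducible self-dual representation of $G$ that is nontrivial on $P$.
Write $\tau|_P=e\sum_{\theta\in\Theta}\theta$, and let $m$ be the number of pairs
$\{\theta,\bar\theta\}\subseteq\Theta$ with ${}^c\theta=\bar\theta$. Then $\dim\tau$ is
even and
$$
(-1)^{\dim\tau^c}=\det\tau(c)=(-1)^{em}.
$$
\end{lem}

\begin{proof}
Duality acts freely on $\Theta$, so $\dim\tau$ is even. This gives the first equality.
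Decompose $\tau$ according to the orbits of $c$ on $\Theta$. Two distinct orbits that
are dual to each other give isomorphic representations of $\{1,c\}$, and their
contributions to $\det\tau(c)$ cancel. A self-dual orbit is one of the $m$ pairs. On the
corresponding summand $c$ exchanges two spaces of dimension $e\theta(1)$, and
$\theta(1)$ is odd.
\end{proof}

Finally we recall the orbit method (\cite{ho}, \cite{bs}). Let $P=\exp\mathfrak p$,
where $\mathfrak p$ is a Lie lattice with
$[\mathfrak p,\mathfrak p]\subseteq p^2\mathfrak p$. The irreducible characters $\theta$
of $P$ correspond bijectively to the $P$-orbits $\Omega$ in the Pontryagin dual of
$\mathfrak p$, by the formula
\begin{equation}\label{eq:kir}
\theta(\exp Y)=|\Omega|^{-1/2}\sum_{\xi\in\Omega}\xi(Y).
\end{equation}

Let $\mathfrak u\subseteq\mathfrak p$ be a Lie sublattice with
$[\mathfrak u,\mathfrak u]\subseteq p\mathfrak u$. The map $\exp$ identifies the Haar
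measures of $\mathfrak u$ and $\exp\mathfrak u$. Integrating \eqref{eq:kir} over
$\mathfrak u$, we see that if $\theta$ has a nonzero vector fixed by $\exp\mathfrak u$,
then some $\xi\in\Omega$ is trivial on $\mathfrak u$.

\end{document}
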